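\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Counting linear normal lambda terms:\\
a cubic normal form and a Riccati majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodini recently showed that the number \(a_n\) of closed \(\beta\)-normal
linear \(\lambda\)-terms having \(n\) variable occurrences satisfies
\[
a_n\sim\frac{(n-1)!}{8\pi}\Bigl(\frac1{\ln2-\frac12}\Bigr)^n .
\]
His proof is computer-assisted and uses singularity analysis. We give a short
elementary proof that needs neither. It has three ingredients: (i) a change of
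unknown turns the counting equation into a translation plus a cubic
polynomial; (ii) by positivity, the singular factor of this equation is a
simple pole times an absolutely convergent series; (iii) one family of Riccati
equations, solved by a product formula, supplies both an a priori bound and
the constant. The argument also proves Bodini's conjecture on terms with
weighted free variables.
\end{abstract}

\section{Introduction and main result}

We consider \(\lambda\)-terms up to renaming of their variables, free or
bound. A term is \emph{linear} if each variable occurs exactly once. A linear
term in \(\beta\)-normal form is either a spine \(x\,N_1\cdots N_p\), with
\(x\) free and \(p\ge0\), or an abstraction \(\lambda x.N\) over one of the
free variables of \(N\), the subterms \(N_i\) and \(N\) being again linear and
normal. If \(\varepsilon\) marks abstractions and \(w\) marks free variables,
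the generating function of these terms therefore satisfies
\begin{equation}\label{eq:core}
F=\frac{w}{1-F}+\varepsilon\,\partial_wF,
\qquad F=\sum_{m\ge0}\varphi_m(w)\,\varepsilon^m,\qquad \varphi_0(0)=0 .
\end{equation}
A closed term has as many abstractions as variable occurrences. The number of
closed terms with \(n\) occurrences is thus \(a_n=\varphi_n(0)\), a sequence
which begins \(1,3,26,367,7142\).

\begin{theorem}[Bodini {\cite[Theorem~1.1]{Bod}}]\label{thm:intro}
Put \(\lambda=1/(\ln2-\frac12)\), \(K_1=\frac12\) and
\[
K_m=(3m-4)K_{m-1}+\sum_{i=1}^{m-1}K_iK_{m-i}\qquad(m\ge2).
\]
The ratio \(\kappa_m=K_m/(3^m\Gamma(m))\) tends to
\(\kappa_\infty=\frac1{2\pi}\), and
\[
\lim_{n\to\infty}\frac{a_n}{(n-1)!\,\lambda^n}=\frac{\kappa_\infty}4=\frac1{8\pi}.
\]
\end{theorem}

We prove this theorem directly from \eqref{eq:core}. Apart from standard facts
on the Gamma function, the only result we quote is Bernstein's theorem on
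absolutely monotone functions.

\paragraph{Related work.}
Linear terms without the normality constraint were counted asymptotically by
Bodini, Gardy and Jacquot \cite{BGJ13}, and their parameters were studied by
Bodini, Singh and Zeilberger \cite{BSZ}. Functional equations for the normal
ones appear in Zeilberger \cite{Zei}; see also \cite{OEIS}. To our knowledge,
\cite{Bod} contains the only earlier proof of Theorem~\ref{thm:intro}. It
follows every coefficient of \(\varphi_m\), viewed as a polynomial in
\((1-4w)^{-1/2}\), and bounds the resulting array by an exact computation up to
\(m=700\) and a numerical tail estimate. It then applies transfer theorems, on
a domain obtained from the singular values of an entire function. None of
these steps is needed here. We do take from \cite{Bod} the action coordinate
\(s\), the positivity of \(\partial_s\) on powers of \((1-4w)^{-1/2}\), the
conjugation by the WKB prefactor, and the order in which the two limits of
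Section~\ref{sec:main} are taken. What we add is the polynomial normal form
(Lemma~\ref{lem:normal}), the factorisation of its singular part
(Lemma~\ref{lem:pos}) and the majorant (Proposition~\ref{prop:maj}). The
factorisation adapts a device of renewal theory \cite{EFP}, and the majorant is
an instance of Cauchy's method.

The statement on \(K_m\) is classical. The \(\kappa_m\) are Wright's constants
\(d_{m-1}\) from the enumeration of connected graphs. Wright proved that they
converge, and Bagaev and Dmitriev found the limit; see Janson's survey
\cite[\S\S4--7]{Jan}. Martin and Kearney \cite{MK} treat a general family of
such recurrences. We reprove what we need by the usual linearisation of a
Riccati equation, which is also used in \cite[\S3]{Bod}.

\paragraph{Outline.}
The normal form is derived in Section~\ref{sec:wkb}.
Section~\ref{sec:K} solves the Riccati recurrences and evaluates
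\(\kappa_\infty\). Section~\ref{sec:pos} controls Taylor coefficients in the
action coordinate, and Section~\ref{sec:upper} bounds the non-linear terms.
The proof of Theorem~\ref{thm:intro} ends in Section~\ref{sec:main}.
Section~\ref{sec:open} extends it to \(w>0\).

\section{The WKB expansion in normal form}\label{sec:wkb}

\subsection{The action coordinate}

For \(0\le w\le\frac14\) put
\[
r=\sqrt{1-4w},\qquad c=\frac2{1+r},\qquad
\sigma=\int_0^r\frac{t^2\,dt}{1+t},\qquad s=A_0-\sigma,
\]
where \(A_0=\ln2-\frac12=1/\lambda\) is the value of \(\sigma\) at \(r=1\). As
\(w\) goes from \(0\) to the turning point \(\frac14\), \(r\) decreases from
\(1\) to \(0\) and \(s\) increases from \(0\) to \(A_0\). We have
\begin{equation}\label{eq:rules}
wc^2=c-1,\qquad \frac{ds}{dw}=\frac{2r}{1+r}=2-c,\qquad
\partial_sr=-\frac{1+r}{r^2},\qquad \partial_s\log c=\frac1{r^2}.
\end{equation}
Since \(s=w+O(w^2)\), power series in \(w\) can be regarded as power series in
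\(s\), and we do so from now on. Setting \(\varepsilon=0\) in \eqref{eq:core}
gives \(\varphi_0=\frac{1-r}2\), so that \(1/(1-\varphi_0)=c\).

\subsection{The cubic equation}

Let \(z=\varepsilon/r^3\) and \(b=c^3/4\), and define the formal series
\(\psi\) by
\begin{equation}\label{eq:psi}
H:=\frac1{1-F}=c\,\bigl(1+rz+rb\,\psi\bigr).
\end{equation}

\begin{lemma}[Normal form]\label{lem:normal}
We have \(\psi=\sum_{m\ge2}\psi_m(s)\,\varepsilon^m\) and
\begin{equation}\label{eq:normal}
\psi=\varepsilon\,\partial_s\psi+E,\qquad
E=\frac{5+3r}{2b}\,z^2+\frac{(1-3r)\,b}2\,\psi^2+\frac{r(1-r)}{2b}\,(z+b\psi)^3 .
\end{equation}
\end{lemma}

\begin{proof}
Write \(H=c(1+h)\), so that \(h=O(\varepsilon)\). By \eqref{eq:core} and
\(wc^2=c-1\),
\[
\varepsilon\,\partial_w\log H=H(F-wH)=H-1-wH^2=(2-c)h-(c-1)h^2 .
\]
Dividing by \(ds/dw=2-c\) gives
\(rz+\varepsilon\,\partial_sh/(1+h)=h-\frac{1-r}{2r}h^2\), that is,
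\[
h=\varepsilon\,\partial_sh+rz(1+h)+\frac{1-3r}{2r}\,h^2+\frac{1-r}{2r}\,h^3 .
\]
Hence \(h=rz+O(\varepsilon^2)\) and \(\psi=O(\varepsilon^2)\). Now substitute
\(h=r(z+b\psi)\). By \eqref{eq:rules},
\(\varepsilon\,\partial_s(rz)=2r(1+r)z^2\) and
\(\varepsilon\,\partial_s\log(rb)=(2r-1)z\). After division by \(r\) we are
left with
\begin{align*}
b\psi={}&b\,\varepsilon\,\partial_s\psi+2(1+r)z^2+(2r-1)\,z\,b\psi+rz(z+b\psi)\\
&+\frac{1-3r}2\,(z+b\psi)^2+\frac{r(1-r)}2\,(z+b\psi)^3 .
\end{align*}
Outside the cube, the coefficient of \(z\,b\psi\) is \((2r-1)+r+(1-3r)=0\), and
that of \(z^2\) is \((5+3r)/2\). This is \eqref{eq:normal}.
\end{proof}

The factor \(rb\) in \eqref{eq:psi} was chosen to remove the term in
\(z\psi\). Writing \(E=\sum_mE_m\varepsilon^m\) and \(\psi_1=0\), we have
\begin{equation}\label{eq:rec}
\psi_m=\partial_s\psi_{m-1}+E_m\qquad(m\ge2),
\end{equation}
where \(E_m\) involves only the \(\psi_i\) with \(i\le m-2\). Let
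\(\mathcal R=\mathbb Q[r,c]\). This ring contains \(b\) and
\(1/b=(1+r)^3/2\), and it is stable under \(d/dr\).

\begin{lemma}\label{lem:top}
For \(m\ge2\), \(\psi_m=R_m(r)\,r^{-3m}\) with \(R_m\in\mathcal R\) and
\(R_m(0)=K_m\).
\end{lemma}

\begin{proof}
Since \(2K_1=1\), the definition of \(K_m\) can be rewritten as
\begin{equation}\label{eq:K}
K_2=\frac54,\qquad K_m=3(m-1)K_{m-1}+\sum_{i=2}^{m-2}K_iK_{m-i}\quad(m\ge3).
\end{equation}
For \(R\in\mathcal R\), \eqref{eq:rules} gives
\(\partial_s(Rr^{-3m})=(1+r)\bigl(3mR-r\frac{dR}{dr}\bigr)r^{-3m-3}\). So
\(R_m\in\mathcal R\) by \eqref{eq:rec} and induction. At \(r=0\) we have
\(b=2\), and the three coefficients of \(E\) in \eqref{eq:normal} equal
\(\frac54\), \(1\) and \(0\). Thus the numbers \(R_m(0)\) satisfy
\eqref{eq:K}.
\end{proof}

\section{The Riccati coefficients}\label{sec:K}

We shall twice use the bound
\begin{equation}\label{eq:conv}
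\sum_{j=0}^pj!\,(p-j)!\le3\,p!\qquad(p\ge0),
\end{equation}
which holds because every term with \(0<j<p\) is at most \((p-1)!\).

\begin{proposition}\label{prop:riccati}
For \(\gamma>0\), let \(Y_\gamma=\sum_{m\ge2}y_m\zeta^m\) be the formal
solution of \(Y=\gamma\zeta^2+\zeta^2Y'+Y^2\). Then \(y_m>0\) and
\[
\frac{y_m}{\Gamma(m)}=\Pi(\gamma)+O(1/m),\qquad
\Pi(\gamma)=\gamma\prod_{j\ge1}\Bigl(1+\frac\gamma{j(j+1)}\Bigr)<\infty .
\]
\end{proposition}

\begin{proof}
The equation says that \(y_2=\gamma\) and
\(y_m=(m-1)y_{m-1}+\sum_{i=2}^{m-2}y_iy_{m-i}\) for \(m\ge3\), so \(y_m>0\).
Define \(S=\sum_{n\ge0}u_n\zeta^n\) by \(u_0=1\) and \(\zeta^2S'=YS\). Then
\((\zeta^2Y'+Y^2)S=\zeta^2(YS)'\), and the equation becomes
\(S'=\gamma S+(\zeta^2S')'\). Hence \((n+1)u_{n+1}=(\gamma+n(n+1))u_n\), and
\[
\frac{u_n}{(n-1)!}=\gamma\prod_{j=1}^{n-1}\Bigl(1+\frac\gamma{j(j+1)}\Bigr)\qquad(n\ge1).
\]
This ratio is at most \(\Pi=\Pi(\gamma)\) and equals \(\Pi+O(1/n)\). The
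coefficient of \(\zeta^{n+1}\) in \(YS=\zeta^2S'\) is
\[
y_{n+1}+\sum_{i=1}^{n-1}u_i\,y_{n+1-i}=n\,u_n .
\]
It follows first that \(y_{n+1}\le\Pi\,n!\) for all \(n\ge1\), and then, by
\eqref{eq:conv}, that the sum is at most \(3\Pi^2(n-1)!\). Divide by \(n!\).
\end{proof}

\begin{corollary}\label{cor:kappa}
\(\kappa_m=\frac1{2\pi}+O(1/m)\).
\end{corollary}

\begin{proof}
By \eqref{eq:K}, \(K_m/3^m=y_m\) for \(\gamma=\frac5{36}\) and \(m\ge2\). Since
\(j(j+1)+\frac5{36}=(j+\frac16)(j+\frac56)\),
\[
\Pi\bigl(\tfrac5{36}\bigr)
=\lim_{n\to\infty}\frac{\Gamma(n+\frac16)\,\Gamma(n+\frac56)}
{\Gamma(\frac16)\,\Gamma(\frac56)\,(n-1)!\,n!}
=\frac{\sin(\pi/6)}\pi=\frac1{2\pi}.\qedhere
\]
\end{proof}

\section{Positivity in the action coordinate}\label{sec:pos}

For power series in one variable, \(f\ll g\) means that each coefficient of
\(f\) is bounded in absolute value by the corresponding coefficient of \(g\).
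Such relations can be added, multiplied and differentiated. Let \(\mathcal W\)
be the Banach algebra of series \(f=\sum_kf_ks^k\) with
\(\|f\|=\sum_k|f_k|A_0^k<\infty\). Its elements are continuous functions on
\([0,A_0]\). Recall that \(\sigma=A_0-s\).

\begin{lemma}\label{lem:coef}
Let \(f\in\mathcal W\) and \(m\ge1\). If \(g\ll C\sigma^{-m}\), then
\(fg\ll C\|f\|\,\sigma^{-m}\). Moreover
\[
\lim_{n\to\infty}\frac{[s^n]\,f\sigma^{-m}}{[s^n]\,\sigma^{-m}}=f(A_0).
\]
\end{lemma}

\begin{proof}
For \(k\le n\) we have
\([s^{n-k}]\sigma^{-m}=\theta_{n,k}\,A_0^k\,[s^n]\sigma^{-m}\), where
\(\theta_{n,k}=\binom{n-k+m-1}{m-1}/\binom{n+m-1}{m-1}\) lies in \([0,1]\).
This gives the first claim. The ratio in the second claim is
\(\sum_{k\le n}\theta_{n,k}f_kA_0^k\), and \(\theta_{n,k}\to1\) for fixed
\(k\), so dominated convergence applies.
\end{proof}

\begin{lemma}\label{lem:pos}
The series \(r\), \(c\) and \(P=\sigma/r^3\) belong to \(\mathcal W\), and
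\(\|P\|=P(A_0)=\frac13\). In particular \(\mathcal R\subset\mathcal W\) and
\(r^{-3}\ll\sigma^{-1}\).
\end{lemma}

\begin{proof}
By \eqref{eq:rules}, \(\partial_s\varphi_0=\frac12(r^{-1}+r^{-2})\) and
\(\partial_sr^{-j}=j(r^{-j-2}+r^{-j-3})\). So \(\varphi_0\) and all its
\(s\)-derivatives are nonnegative on \([0,A_0)\). By Bernstein's theorem
\cite[Ch.~IV, \S3]{Wid}, a function with this property is the sum of its Taylor
series at \(0\) on the whole interval. The coefficients are nonnegative, so
letting \(s\to A_0\) gives \(\|\varphi_0\|=\frac12\). Hence \(r=1-2\varphi_0\)
and \(c=\sum_{j\ge0}\varphi_0^j\) are in \(\mathcal W\).

Next, \(\partial_s(r^3)=-3(1+r)=-6(1-\varphi_0)\). Integrating from \(s\) to
\(A_0\), where \(r\) vanishes, we get
\[
r^3=6\sigma\,(1-q),\qquad q(s)=\int_0^1\varphi_0\bigl(tA_0+(1-t)s\bigr)\,dt ,
\]
with \(\varphi_0\) still read as a function of \(s\). The series \(q\) has
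nonnegative coefficients, and \(\|q\|=q(A_0)=\frac12\). Therefore
\(P=\frac16\sum_{j\ge0}q^j\) has nonnegative coefficients and
\(\|P\|=P(A_0)=\frac13\). Finally \(r^{-3}=P\sigma^{-1}\ll\sigma^{-1}\) by
Lemma~\ref{lem:coef}.
\end{proof}

Together with Lemma~\ref{lem:top}, this gives
\begin{equation}\label{eq:shape}
\sigma^m\psi_m=R_mP^m\in\mathcal W,\qquad
(\sigma^m\psi_m)(A_0)=\frac{K_m}{3^m}\qquad(m\ge2).
\end{equation}

\section{A bound on the non-linear terms}\label{sec:upper}

Proposition~\ref{prop:riccati} holds for arbitrarily large \(\gamma\). This is
why no constant has to be computed in the next proof.

\begin{proposition}\label{prop:maj}
There is a convergent nondecreasing sequence \((\xi_m)_{m\ge2}\) such that
\[
E_m\ll(\xi_m-\xi_{m-1})\,\Gamma(m)\,\sigma^{-m}\qquad(m\ge4).
\]
\end{proposition}

\begin{proof}
Expanding the cube in \eqref{eq:normal}, we can write
\[
E=e_{20}z^2+e_{30}z^3+e_{02}\psi^2+e_{21}z^2\psi+e_{12}z\psi^2+e_{03}\psi^3,
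\qquad e_{jk}\in\mathcal R\subset\mathcal W .
\]
Choose \(\beta\ge1\) larger than \(\|\sigma^2\psi_2\|\), \(\|\sigma^3\psi_3\|\)
and \(\|e_{02}\|+\|e_{21}\|+\|e_{12}\|+\|e_{03}\|\). The series
\(X=Y_{\beta^2}/\beta=\sum_{m\ge2}x_m\zeta^m\) satisfies
\begin{equation}\label{eq:X}
X=\beta\zeta^2+\zeta^2X'+\beta X^2 .
\end{equation}
The three terms on the right have nonnegative coefficients. Hence
\(\xi_m=x_m/\Gamma(m)\) is nondecreasing, and it converges by
Proposition~\ref{prop:riccati}. For the same reason \(\zeta^2\ll X\),
\(\zeta X\ll\zeta^2X'\ll X\) and \(X^2\ll X\). Multiplying by \(X\),
\begin{equation}\label{eq:dom}
\zeta^2X\ll X^2,\qquad \zeta X^2\ll X^2,\qquad X^3\ll X^2 .
\end{equation}

We show by induction that \(\psi_m\ll x_m\sigma^{-m}\), and obtain the bound on
\(E_m\) along the way. For \(m=2,3\) the claim follows from
Lemma~\ref{lem:coef}, since \(x_2=\beta\) and \(x_3=2\beta\). Let \(m\ge4\).
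Only the last four monomials \(z^j\psi^k\) of \(E\) contribute to \(E_m\). For
each of them, the induction hypothesis, \(r^{-3}\ll\sigma^{-1}\) and
\eqref{eq:dom} give
\[
[\varepsilon^m]\,z^j\psi^k\ \ll\ \bigl([\zeta^m]\,\zeta^jX^k\bigr)\,\sigma^{-m}
\ \ll\ \bigl([\zeta^m]X^2\bigr)\,\sigma^{-m}.
\]
By Lemma~\ref{lem:coef} and \eqref{eq:X},
\[
E_m\ll\beta\bigl([\zeta^m]X^2\bigr)\,\sigma^{-m}=\bigl(x_m-(m-1)x_{m-1}\bigr)\,\sigma^{-m},
\]
which is the stated bound. Adding
\(\partial_s\psi_{m-1}\ll(m-1)x_{m-1}\sigma^{-m}\) and using \eqref{eq:rec}, we
get \(\psi_m\ll x_m\sigma^{-m}\).
\end{proof}

\section{Passing to the limit}\label{sec:main}

\begin{theorem}\label{thm:psi}
\(\psi_n(0)\sim\frac1{2\pi}\,\Gamma(n)\,\lambda^n\) as \(n\to\infty\).
\end{theorem}

\begin{proof}
Fix \(m\ge3\). For \(n>m\), iterating \eqref{eq:rec} gives
\(\psi_n=\partial_s^{\,n-m}\psi_m+\sum_{k=m+1}^n\partial_s^{\,n-k}E_k\). Since
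\(\partial_s^{\,n-k}\bigl(\Gamma(k)\sigma^{-k}\bigr)=\Gamma(n)\sigma^{-n}\), the
bounds of Proposition~\ref{prop:maj} telescope. With
\(\xi_\infty=\lim_k\xi_k\),
\begin{equation}\label{eq:tele}
\psi_n-\partial_s^{\,n-m}\psi_m\ll(\xi_\infty-\xi_m)\,\Gamma(n)\,\sigma^{-n}.
\end{equation}
At \(s=0\) we have \(\sigma^{-1}=\lambda\). By \eqref{eq:shape} and
Lemma~\ref{lem:coef},
\begin{equation}\label{eq:lead}
\frac{(\partial_s^{\,n-m}\psi_m)(0)}{\Gamma(n)\,\lambda^n}
=\frac{[s^{n-m}]\,\psi_m}{\Gamma(m)\,[s^{n-m}]\,\sigma^{-m}}
\ \longrightarrow\ \kappa_m\qquad(n\to\infty).
\end{equation}
Hence
\(\limsup_n\bigl|\psi_n(0)/(\Gamma(n)\lambda^n)-\kappa_m\bigr|\le\xi_\infty-\xi_m\).
Now let \(m\to\infty\) and use Corollary~\ref{cor:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The limit of \(\kappa_m\) is given by Corollary~\ref{cor:kappa}. Let \(H_n\) be
the coefficient of \(\varepsilon^n\) in \(H\) at \(w=0\). There \(r=c=1\) and
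\(b=\frac14\), so for \(n\ge2\), by \eqref{eq:psi} and Theorem~\ref{thm:psi},
\[
H_n=\tfrac14\,\psi_n(0)\sim\frac1{8\pi}\,(n-1)!\,\lambda^n .
\]
The identity \(H=1+FH\) gives \(H_n=a_n+\sum_{i=1}^{n-1}a_iH_{n-i}\). All terms
are nonnegative, so \(a_i\le H_i\le C(i-1)!\,\lambda^i\) for some \(C\) and all
\(i\ge1\). By \eqref{eq:conv}, \(0\le H_n-a_n\le3C^2(n-2)!\,\lambda^n\). Thus
\(a_n\sim H_n\).
\end{proof}

\begin{remark}
As a check on the algebra, \eqref{eq:normal} gives
\(\psi_2(0),\psi_3(0),\psi_4(0)=16,132,1752\). Hence
\(H_1,\dots,H_4=1,4,33,438\), and we recover \(a_1,\dots,a_4=1,3,26,367\).
\end{remark}

\section{Conclusion and an extension}\label{sec:open}

The three factors of the asymptotic formula can be read off the normal form.
The growth rate is \(1/A_0\), because \(r^{-3}\) behaves like a simple pole at
\(s=A_0\). The constant \(\frac1{2\pi}=\Pi(\frac5{36})\) comes from the
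equation at \(r=0\), and \(\frac14\) is the value of \(b\) at \(w=0\).

\paragraph{Weighted free variables.}
Our estimates are coefficientwise in \(s\), so they can also be evaluated at
\(s>0\). This settles Conjecture~9.1 of \cite{Bod}.

\begin{corollary}\label{cor:w}
For fixed \(w\in[0,\frac14)\), with \(r=\sqrt{1-4w}\) and
\(\sigma=\frac{r^2}2-r+\ln(1+r)\),
\[
\varphi_n(w)\sim\frac1{2\pi}\,\frac r{(1+r)^2}\,(n-1)!\,\sigma^{-n}\qquad(n\to\infty).
\]
\end{corollary}

\begin{proof}
The ratio of the coefficients of \(s^j\) in \(\partial_s^{\,n-m}\psi_m\) and in
\(\Gamma(n)\sigma^{-n}\) is the middle expression in \eqref{eq:lead}, with
\(n+j\) in place of \(n\). It therefore tends to \(\kappa_m\) uniformly in
\(j\ge0\). With \eqref{eq:tele}, letting \(n\) and then \(m\) tend to infinity,
\[
\psi_n-\frac1{2\pi}\Gamma(n)\sigma^{-n}\ll\eta_n\,\Gamma(n)\,\sigma^{-n}
\]
for some numbers \(\eta_n\to0\). These series converge on \([0,A_0)\), so
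\(\psi_n(s)\sim\frac1{2\pi}\Gamma(n)\sigma^{-n}\) at the point \(s=s(w)\).

By \eqref{eq:psi} and Lemma~\ref{lem:top}, \(H_n(w)=[\varepsilon^n]H\) and
\(\varphi_n(w)\) are rational functions of \(r\) with no poles outside
\(\{0,-1\}\). Their series in \(w\) thus converge on \([0,\frac14)\), and they
have nonnegative coefficients. From \(H(1-F)=1\) we get
\(H_n=c^2\varphi_n+c\sum_{i=1}^{n-1}\varphi_iH_{n-i}\). Since
\(H_n=crb\,\psi_n\) for \(n\ge2\), the sum is \(O((n-2)!\,\sigma^{-n})\), as in
the proof of Theorem~\ref{thm:intro}. Hence \(\varphi_n\sim(rb/c)\,\psi_n\),
and \(rb/c=r/(1+r)^2\).
\end{proof}

\paragraph{Explicit bounds.}
Besides Theorem~\ref{thm:intro}, the computation in \cite{Bod} yields a nearly
sharp numerical upper bound on \(a_n\) for every \(n\ge2\). Our majorant is
much cruder and does not recover that bound. The conjectures of \cite{Bod} on
the \(n^{-1/3}\) correction and on mean depths are not addressed here.

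\end{document}
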